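# Near-optimal approximation lower bounds for pure dynamic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jukna and Seiwert showed that the greedy algorithm can achieve better approximation factors than small tropical circuits. For maximization we make this separation nearly optimal. There are matroids on $n$ elements, on which greedy is exact, whose $r$-approximation requires $(\max,+)$ circuits of size $2^{\Omega(n/(r^2\log 2r))}$. Size $n^{O(1)}2^{O(n\log(2r)/r^2)}$ suffices for every set family. For $k$-partite hypergraph matching, the problem used by Jukna and Seiwert, we determine the logarithm of the circuit size up to an absolute constant factor for all $k\ge2$ and $r\ge1$. For minimum spanning trees, we show that every constant factor requires size $2^{\Omega(n)}$ and that the best factor achievable in polynomial size is $\Theta(\log n)$.

## 1. Introduction

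Let $\mathcal F$ be a nonempty family of nonempty subsets of a finite set $E$. For $x\in\mathbb R_{\ge0}^E$, write $x(S)=\sum_{e\in S}x_e$. Let $f(x)$ be the maximum, or the minimum, of $x(F)$ over $F\in\mathcal F$.

A $(\max,+)$ circuit has variables and nonnegative constants as inputs, and binary $\max$ and $+$ gates. Its size is its number of gates. A $(\min,+)$ circuit is defined similarly. These *tropical circuits* model pure dynamic programming.

Let $\mathrm{Max}_r(\mathcal F)$ be the least size of a $(\max,+)$ circuit $\Phi$ with $f/r\le\Phi\le f$ for the maximization problem. Let $\mathrm{Min}_r(\mathcal F)$ be the least size of a $(\min,+)$ circuit with $f\le\Phi\le rf$ for the minimization problem. We identify a matroid with its family of bases. Logarithms are binary, and implied constants are absolute unless indicated.

Let $\mathcal F_{m,k}$ be the family of perfect matchings in the complete $k$-partite $k$-uniform hypergraph with $m$ vertices per side. Let $\mathcal T_n$ be the family of spanning trees of $K_n$.

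### Previous results

**Matchings.** The separation of Jukna and Seiwert for maximization [JS20, Result 6 and Theorem 5.13] is
$$\mathrm{Max}_r(\mathcal F_{m,k})\ge2^{\Omega(\sqrt m)}\qquad\text{for }6\le k\le\log\sqrt m,\quad r\le 2^k/9,$$
whereas greedy achieves factor $k$. In terms of the number $n=m^k$ of variables, the excluded factor is at most $2^{O(\sqrt{\log n})}$. For bipartite matching, exponential bounds were known for exact computation [JeS82], recently even with scalar multiplication gates [HS26]. Problem 4 of [JS20] asks whether factor 2 is achievable in polynomial size.

**General families and matroids.** For polynomial designs, [JS20, Result 5] gives a lower bound of $n^{\Omega(\sqrt n/r)}$, but greedy has factor $\Theta(r)$ on these families. Problem 5 of [JS20] asks for matroids that are hard to maximize within some constant factor greater than 1.

Balcan and Harvey [BH18] proved that some matroid rank functions have no polynomial-length description accurate within a factor $\tilde\Omega(n^{1/3})$. A small constant-free circuit is such a description. Their theorem therefore already gives non-explicit matroids that are hard up to this factor.

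For minimization, hard matroids exist by [JS20, Result 2]. Explicit ones were found by Cavalar et al. [CFMSY25], solving Problem 1 of [JS20].

**Spanning trees.** It was known that $\mathrm{Min}_1(\mathcal T_n)\ge2^{\Omega(\sqrt n)}$ [JS19]. See also [CDGM22] for strongly exponential monotone arithmetic bounds for spanning tree polynomials. These bounds concern exact computation. Problem 2 of [JS20] asks whether $\mathrm{Min}_2(\mathcal T_n)$ is polynomial.

### New results

**Theorem 1 (Matroids are nearly the hardest families).** Let $n\ge3$ and $r\ge1$.

(a) There is a matroid $M$ on $n$ elements with
$$\log\mathrm{Max}_r(M)=\Omega\!\left(\frac{n}{r^2\log 2r}\right).$$

(b) Every family $\mathcal F$ on $n$ elements satisfies
$$\mathrm{Max}_r(\mathcal F)\le n^{O(1)}\,2^{O(n\log(2r)/r^2)}.$$

Thus greedy can be exact while polynomial-size circuits need factor $\Omega(\sqrt n/\log n)$, and no family needs more than $O(\sqrt n)$.

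The matroids in (a) come from a random construction. For explicit examples, let $d<q$ and let $\mathrm{RM}(q,m,d)$ be the Reed–Muller matroid. Its ground set is $\mathbb F_q^m$, and each point is represented by the vector of values of all monomials of degree at most $d$.

**Theorem 2 (Explicit linear matroids).** If $m\ge1$, $d\ge0$, $r\ge1$ and $q\ge1600r(d+2)$, then
$$\log\mathrm{Max}_r(\mathrm{RM}(q,m,d))\ge\frac6q\binom{m+d}{m}.$$

With $n=q^m$ and the largest permitted $d$, the bound is $\Omega_m(n^{1-1/m}/r^m)$. In particular, $m=2$ gives size $2^{\Omega(n^{2\varepsilon})}$ for factor $n^{1/4-\varepsilon}$. The explicit examples do not reach the exponent $1/2$ of Theorem 1.

**Theorem 3 (The full tradeoff for matchings).** For all $m,k\ge2$ and $r\ge1$,
$$\log\mathrm{Max}_r(\mathcal F_{m,k})=\Theta\!\left(\frac{km}{r^{k/(k-1)}}+k\log m\right).$$

For fixed $k$, this raises the excluded factor from the constant $2^k/9$ to $m^{1-1/k-\varepsilon}$. For bipartite matching, the best factor achievable in polynomial size is $\Theta(\sqrt{m/\log m})$. This answers Problem 4 of [JS20] negatively.

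**Theorem 4 (Minimum spanning trees).** There is a constant $C$ such that, for all $n\ge3$ and $r\ge1$,
$$2^{-Cr}n\ \le\ \log\mathrm{Min}_r(\mathcal T_n)\ \le\ C\left(\mathrm e^{-r/2}n+\log n\right).$$

This answers Problem 2 of [JS20] negatively. Section 6 answers its remaining numbered problems, 3 and 6.

The rectangle bound of [JS20] cuts a computation into two pieces. All our lower bounds come from cutting it into many pieces, with the number depending on $r$.

## 2. Cutting a computation into many pieces

Constant inputs can be removed from an approximating circuit without increasing its size or its factor [JS20, Lemma 3.2]. In lower bound proofs we therefore assume that there are none. We also delete nodes with no path to the output, so a circuit with $t$ gates has at most $2t+1$ nodes.

A circuit depending on $N$ variables has at least $N-1$ gates. An approximating $(\max,+)$ circuit depends on every element of every feasible set. An approximating $(\min,+)$ circuit for $\mathcal T_n$ depends on every edge. In particular, $t\ge2$ in all our applications.

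A *parse tree at a node $v$* has its root labelled $v$ and is defined recursively:

- At an input, it is a single leaf.
- At a $\max$ or $\min$ gate, the root has one subtree, a parse tree at one of the predecessors.
- At a $+$ gate, the root has two subtrees, a parse tree at each predecessor.

The *vector* of a parse tree counts the occurrences of each variable at its leaves. Let $B_v$ be the set of vectors of parse trees at $v$, and let $B$ be this set at the output. By distributivity, $\Phi(x)$ is the maximum, respectively minimum, of $\langle b,x\rangle$ over $b\in B$.

Let $B_{v,u}$ be the set of vectors obtained from parse trees at $v$ by deleting one subtree whose root is labelled $u$. Deleting the whole tree is allowed. Substituting another tree for the deleted one shows that
$$B_{v,u}+B_u\subseteq B_v,$$
where $+$ denotes the sumset. Call the nonempty sets $B_v$ and $B_{v,u}$ *pieces*. For $t\ge1$ there are at most $16t^2$ pieces.

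The next lemma uses the standard decomposition of a tree into subtrees and one-hole contexts, familiar from depth reduction and tree contraction [VSBR83, GMT88].

**Lemma 5.** Let $x\in\{0,1\}^E$, $b\in B$ and $W=\langle b,x\rangle$. For every integer $1\le p\le W$, there are $h\le4p$ pieces $P_1,\dots,P_h$, not necessarily distinct, and vectors $b_i\in P_i$ such that
$$\sum_i b_i=b,\qquad \sum_iP_i\subseteq B,\qquad \langle b_i,x\rangle\le W/p\quad\text{for all }i.$$

*Proof.* Put $\sigma=W/p\ge1$ and fix a parse tree with vector $b$. The *weight* of a vector is its inner product with $x$. For a tree node $z$, let $w(z)$ be the weight of the vector of its subtree, and call $\max\{1,\lceil w(z)/\sigma\rceil\}$ its *level*.

We prove by induction on $j$ that the vector at a node $z$ of level $j$ and label $v$ can be decomposed using at most $\max\{1,4j-5\}$ pieces, with summands of weight at most $\sigma$ and with the sum of the pieces contained in $B_v$. For $j=1$, use $B_v$ itself.

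For $j\ge2$, let $z'$ be a deepest node of level $j$ in the subtree of $z$, and let $u$ be its label. Since $w(z')>1$, it is not a leaf. Its children have smaller level, hence strictly smaller weight. So $z'$ is a $+$ node with two children of positive weight. Their levels satisfy
$$j_1,j_2\le j-1,\qquad j_1+j_2\le j+1.$$

The part between $z$ and $z'$ has weight $w(z)-w(z')<\sigma$. Use $B_{v,u}$ for this part, and apply induction to the two children. If both have level 1, this uses 3 pieces. If exactly one does, it uses at most $2+4(j-1)-5$. Otherwise it uses at most $1+4(j+1)-10$. Each count is at most $4j-5$.

The root has level $p$, so the lemma follows. ∎

Call a set *independent* if it is contained in a member of $\mathcal F$. A tuple $(U_1,\dots,U_p)$ of pairwise disjoint nonempty subsets of $E$ is *free* if every transversal $\{u_1,\dots,u_p\}$, with $u_i\in U_i$, is independent. For matroids, free tuples correspond to the reductions to partition matroids studied in [BSY21, AKKO21].

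**Lemma 6.** Consider the maximization problem on $\mathcal F$, and suppose $t=\mathrm{Max}_r(\mathcal F)\ge1$. Let $p\ge1$ be an integer and $s\ge1$ a real number. Let $X\subseteq E$ be a random set such that:

1. $\Pr[f(\mathbf 1_X)\ge16rps]\ge1/4$;
2. every free $p$-tuple has a member $U$ with $\Pr[|X\cap U|\ge s]\le\eta$.

Then $t\ge1/(8\sqrt\eta)$.

*Proof.* Fix an optimal circuit. If $b\in B$ has support $S$, then
$$\|b\|_1\le\Phi(\mathbf 1_S)\le f(\mathbf 1_S)\le|S|.$$
So $b$ is a 0–1 vector and $S$ is independent.

For a piece $P$, let $U(P)$ be the union of the supports of its vectors. Call $P$ *rare* if $\Pr[|X\cap U(P)|\ge s]\le\eta$.

Suppose the event in condition 1 occurs. Some $b\in B$ then has $W=\langle b,\mathbf 1_X\rangle\ge16ps$. Apply Lemma 5 with $2p$ in place of $p$. It gives at most $8p$ summands, each of weight at most $W/(2p)$. Those of weight below $W/(16p)$ contribute at most $W/2$ in total. Hence at least $p$ summands have weight at least $W/(16p)\ge s$. Number them $1,\dots,p$.

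The sum of all the pieces in the decomposition lies in $B$, which contains only indicator vectors of independent sets. Therefore $(U(P_1),\dots,U(P_p))$ is free. By condition 2, some $P_i$ with $i\le p$ is rare, and it satisfies $|X\cap U(P_i)|\ge s$.

A union bound over the rare pieces gives $1/4\le16t^2\eta$. ∎

## 3. Matroids

A matroid on $n$ elements, with rank function $\rho$ and rank $k\ge1$, is *uniformly dense* if $\rho(S)\ge k|S|/n$ for all $S$.

**Lemma 7.** Let $M$ be uniformly dense, of rank $k$ on $n\ge3$ elements. If every free $p$-tuple has a member of size at most $n/(400rp)$, then
$$\log\mathrm{Max}_r(M)\ge\frac{k}{128rp}.$$

*Proof.* Put $t=\mathrm{Max}_r(M)$ and $s=k/(32rp)$. We must show $\log t\ge s/4$. As $t\ge2$, we may assume $s\ge4$.

Let $X$ be the set of elements obtained in $k$ independent uniform draws. If the elements drawn so far have rank $j$, their closure has at most $jn/k$ elements. The next draw therefore raises the rank with probability at least $1-j/k$. It follows that
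$$\mathbb E[k-\rho(X)]\le k(1-1/k)^k\le k/\mathrm e.$$
By Markov's inequality, $f(\mathbf 1_X)=\rho(X)\ge k/2=16rps$ with probability at least $1-2/\mathrm e>1/4$.

If $|U|\le n/(400rp)$ and $a=\lceil s\rceil$, then
$$\Pr[|X\cap U|\ge s]\le\binom ka(400rp)^{-a}\le(32\mathrm e/400)^a\le4^{-s}.$$
Lemma 6 gives $\log t\ge s-3\ge s/4$. ∎

### 3.1 Matroids from locally sparse hypergraphs

For a hypergraph $H$, let $H[Y]$ be the set of its edges contained in $Y$. The next construction uses the familiar count "vertices minus edges". As in Balcan and Harvey [BH18], truncating the rank means that sparsity is needed only for small sets.

**Lemma 8.** Let $k\ge1$ be an integer and $n\ge2k$. Let $H$ be a hypergraph on $[n]$ with $|H[Y]|\le|Y|/2$ whenever $|Y|\le4k$. Then there is a uniformly dense matroid of rank $k$ on $[n]$ in which every edge of $H$ is dependent.

*Proof.* The function $\delta(Y)=|Y|-|H[Y]|$ is submodular. Define
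$$\rho(S)=\min\Big(\{k\}\cup\{\delta(Y):S\subseteq Y,\ |Y|\le4k\}\Big).$$
This function is integer-valued and monotone, and
$$\min\{k,|S|/2\}\le\rho(S)\le\min\{k,|S|\}.\tag{1}$$

We check submodularity for sets $S,S'$. If $\rho(S)=k$, use $\rho(S\cup S')\le k$ and $\rho(S\cap S')\le\rho(S')$. The case $\rho(S')=k$ is symmetric.

Otherwise, let $Y,Y'$ attain the two minima. Then $|Y|\le2\delta(Y)<2k$, and likewise $|Y'|<2k$. So $|Y\cup Y'|\le4k$, and
$$\rho(S\cup S')+\rho(S\cap S')\le\delta(Y\cup Y')+\delta(Y\cap Y')\le\rho(S)+\rho(S').$$

Thus $\rho$ is a matroid rank function. By (1) and $n\ge2k$, the matroid has rank $k$ and is uniformly dense. An edge $S$ with $|S|\le4k$ has $\rho(S)\le\delta(S)<|S|$. A larger edge has $\rho(S)\le k<|S|$. ∎

### 3.2 Proof of Theorem 1(a)

Set
$$p=\lceil\log r\rceil+22,\qquad L=\left\lfloor\frac n{400rp}\right\rfloor.$$
If $L<16$, then $n/(r^2\log2r)=O(1)$ and any loopless matroid suffices. Assume $L\ge16$, and put $z=pL$ and $R=n/z$. Then $400r\le R\le800r$, so $2^p\ge2^{12}R$.

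Form $H$ by including each $p$-subset of $[n]$ independently with probability
$$\theta=\frac{z2^p}{L^p}=\frac{p2^p}{L^{p-1}}\le1.$$
We show that, with positive probability, both of the following hold.

- **(H1)** Any $p$ pairwise disjoint sets of size $L$ have a transversal in $H$.
- **(H2)** $|H[Y]|\le|Y|/2$ whenever $|Y|\le z/24$.

A tuple in (H1) has $L^p$ transversals. Since $\ln(\mathrm epR)\le1+2p\le2^p-1$, property (H1) fails with probability at most
$$\binom nL^p\mathrm e^{-\theta L^p}\le\exp\big(z(\ln(\mathrm epR)-2^p)\big)\le\mathrm e^{-z}.$$

For (H2), fix $1\le y\le z/24$ and put $\beta=y/z$, so that $2\mathrm e\beta<1/4$. For $|Y|=y$, the binomial variable $|H[Y]|$ has mean
$$\mu=\theta\binom yp\le z(2\mathrm e\beta)^p.$$
By the Chernoff bound, it is at least $y/2$ with probability at most $(2\mathrm e\mu/y)^{y/2}$. So (H2) fails for some set of size $y$ with probability at most
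$$\left(\frac{\mathrm eR}{\beta}\right)^y\left(\frac{2\mathrm e(2\mathrm e\beta)^p}{\beta}\right)^{y/2}
=\left(16\mathrm e^6R^2(2\mathrm e\beta)^{p-3}\right)^{y/2}
\le\left(32\mathrm e^3R\,2^{-p}\right)^y\le4^{-y}.$$
The total failure probability is at most $\mathrm e^{-z}+1/3<1$.

Fix $H$ satisfying both properties. Apply Lemma 8 with $k=\lfloor z/96\rfloor$. Since $z\ge352$, we have $k\ge z/192=\Omega(n/r)$. By (H1), every free $p$-tuple of the resulting matroid $M$ has a member of size less than $L$. Lemma 7 gives
$$\log\mathrm{Max}_r(M)\ge\frac k{128rp}=\Omega\!\left(\frac n{r^2\log2r}\right).\qquad∎$$

### 3.3 Proof of Theorem 1(b)

We remove large independent sets, in the spirit of the $\tilde O(\sqrt n)$-approximate sketches of [BDFKNR12].

For $r<2$, enumerate all feasible sets. Otherwise put $a=\lfloor r/2\rfloor$ and $s=\lceil n/a^2\rceil$. Choose $I_1,\dots,I_a$ successively, each a largest independent set among the elements not yet used. Let $E'$ be the set of remaining elements. Every independent subset of $E'$ has size at most $|I_a|\le n/a\le as$.

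Let $\Phi(x)$ be the maximum of $x(I)$ over the sets $I_j$ and all independent sets of size at most $s$. Clearly $\Phi\le f$. Any $F\in\mathcal F$ is covered by $I_1,\dots,I_a$ and by $a$ subsets of $F\cap E'$ of size at most $s$. Hence $f\le2a\Phi\le r\Phi$.

The circuit has size at most $n\big(n+(\mathrm en/s)^s\big)$. This is polynomial if $s=1$. Otherwise $s\le2n/a^2$ and $n/s\le a^2$, which gives the stated bound. ∎

### 3.4 Proof of Theorem 2

Since $d<q$, the matroid has rank $k=\binom{m+d}m$ on $n=q^m$ points. Translations are automorphisms, and a random translate of a basis contains each point with probability $k/n$. So every set $S$ meets some basis in at least $k|S|/n$ points. The matroid is therefore uniformly dense.

Since $\mathrm{Max}_r$ is nonincreasing in $r$, we may assume $r=q/(1600(d+2))$. Put $p=2(d+2)$, so that $rp=q/800$.

Let $U_1,\dots,U_p$ be disjoint sets of size at least $2n/q$. For independent uniform $a,b\in\mathbb F_q^m$, the $q$ points $a+\tau b$, with $\tau\in\mathbb F_q$, are uniform and pairwise independent. By Chebyshev's inequality, they all miss $U_i$ with probability at most $n/(q|U_i|)\le1/2$. Hence some line meets at least $p/2=d+2$ of the sets.

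The vector representing $a+\tau b$ is a polynomial of degree at most $d$ in $\tau$. Any $d+2$ points on a line are therefore dependent, so the tuple is not free.

Thus every free $p$-tuple has a member of size less than $2n/q=n/(400rp)$. Lemma 7 gives the bound $k/(128rp)\ge6k/q$. ∎

## 4. Matchings: proof of Theorem 3

Write $D=m/r^{k/(k-1)}$. The independent sets of $\mathcal F_{m,k}$ are exactly the matchings.

### Lower bound

Let $t=\mathrm{Max}_r(\mathcal F_{m,k})$. Counting variables gives
$$\log t\ge\log(m^k-1)\ge\tfrac12k\log m\ge k/2\ge1.\tag{2}$$
Put $p=\lceil200r^{1/(k-1)}\rceil$ and $s=m/(16rp)=\Theta(D)$. It remains to show $\log t=\Omega(ks)$. By (2), we may assume $s\ge1$.

Choose independent uniform bijections $\sigma_i$ from $[m]$ to the $k$ sides, and let
$$X=\{(\sigma_1(j),\dots,\sigma_k(j)):j\in[m]\}.$$
Then $f(\mathbf 1_X)=m=16rps$ always.

In a free $p$-tuple, edges from different members are vertex-disjoint. Some member $U$ therefore covers at most $km/p$ vertices. If it covers a fraction $\alpha_i$ of side $i$, the AM–GM inequality gives $\prod_i\alpha_i\le p^{-k}$.

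Let $a=\lceil s\rceil$. Any $a$ specified indices $j$ all give edges of $U$ with probability at most $\prod_i\alpha_i^a$. Hence
$$\Pr[|X\cap U|\ge s]\le\binom ma p^{-ka}\le\left(\frac{16\mathrm er}{p^{k-1}}\right)^a\le\left(\frac{16\mathrm e}{200^{k-1}}\right)^a\le2^{-ks}.$$
Lemma 6 gives $\log t\ge ks/2-3$. Together with $\log t\ge1$, this yields $\log t\ge ks/8$.

### Upper bound

For an edge set $E'$ and an integer $1\le s\le m$, let $g_{s,E'}(x)$ be the maximum weight of a matching in $E'$ with at most $s$ edges. We first compute $g_{s,E'}$ in size $2^{O(ks)}m^{O(k)}$ by colour coding [AYZ95].

A random map $[m]\to[s]$ is injective on a given $s$-set with probability at least $\mathrm e^{-s}$. By a union bound, some list of $O(\mathrm e^ss\log m)$ colourings contains, for each set of size at most $s$, a colouring injective on it.

Choose one colouring from the list for each side. For $C_1,\dots,C_k\subseteq[s]$, let $T(C_1,\dots,C_k)$ be the maximum of $0$ and of
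$$x_e+T(C_1\setminus\{c_1\},\dots,C_k\setminus\{c_k\})$$
over edges $e\in E'$ whose vertex colours satisfy $c_i\in C_i$ for all $i$. The maximum of $T([s],\dots,[s])$ over all choices of colourings is $g_{s,E'}$, and the size is as claimed.

If $r<2$, take $s=m=O(D)$ and solve the problem exactly. If $r\ge m$, output the largest variable.

Otherwise, let $p\ge1$ be the largest power of two with $p^{k-1}\le r/2$. Then $p\ge r^{1/(k-1)}/4$. Set
$$s=\lceil2m/(pr)\rceil\le\min\{m,\,8D+1\}.$$

There is a pairwise independent family of at most $4m^2$ maps $[m]\to[p]$. To obtain it, embed $[m]$ in a field of characteristic two with fewer than $2m$ elements, and take the first $\log p$ bits of the maps $v\mapsto av+b$.

Choose such a map independently for each side, and call the tuple $h$. Let $E_j$ be the set of edges all of whose vertices are mapped to $j$. Define
$$\Phi_h=\sum_{j=1}^pg_{s,E_j}.$$
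Different sets $E_j$ use disjoint vertices, so $\Phi_h\le f$.

Let $F$ be an optimal matching for $x$, and put $N_j=|F\cap E_j|$. If $N_j\ge1$, keeping the heaviest $\min\{s,N_j\}$ edges gives
$$g_{s,E_j}(x)\ge\frac{s}{s+N_j-1}\,x(F\cap E_j).$$
For $e\in F$, we have $\Pr[e\in E_j]=p^{-k}$ and $\mathbb E[N_j-1\mid e\in E_j]\le mp^{-k}$. Jensen's inequality gives
$$\mathbb E_h\Phi_h(x)\ge x(F)\,p^{1-k}\frac s{s+mp^{-k}}=\frac{x(F)}{p^{k-1}+m/(ps)}\ge\frac{x(F)}r.$$
So $\max_h\Phi_h$ is an $r$-approximation of size $2^{O(kD)}m^{O(k)}$. ∎

## 5. Spanning trees: proof of Theorem 4

### Lower bound

The idea is that, in any decomposition, each cut must be guarded by a single piece. On a random Hamiltonian path, this forces $\Omega(n)$ separate uses of edges at each of many distance scales.

We may round $r$ up to an integer. Set
$$J=96r,\qquad\Lambda=3^{J+1},\qquad p=64r^2\Lambda^2.$$
Both $\Lambda$ and $p$ are $2^{O(r)}$. Let $\Phi$ be an $r$-approximating circuit of size $t$. If $n\le p$, then $\log t\ge1\ge n/p$, so assume $n>p$.

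Every $b\in B$ has connected spanning support. Otherwise, put weight $0$ on its support and $1$ elsewhere. This gives $\Phi=0<f$, a contradiction.

Each ordering $\pi$ of the vertices defines a Hamiltonian path. Putting weight $1$ on this path and $rn$ elsewhere shows that some $b\in B$ is supported on the path and has $n-1\le\|b\|_1\le rn$.

Say that a tuple of pieces $(P_1,\dots,P_h)$, with $h\le4p$ and $\sum_iP_i\subseteq B$, *serves* $\pi$ if there are vectors $b_i\in P_i$ supported on the path of $\pi$ with
$$\|b_i\|_1\le rn/p\quad\text{for all }i,\qquad\sum_i\|b_i\|_1\le rn.\tag{3}$$
By Lemma 5 with the all-ones weighting, every ordering is served by some tuple. We show that each tuple serves only a small fraction of the orderings.

**Owners and centres.** Fix a tuple serving at least one ordering, and fix vectors $b_i^*$ witnessing this. Let $V_i$ be the set of vertices incident with the support of $b_i^*$. Then $|V_i|\le2rn/p$.

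For each nonempty proper vertex set $S$, there is an index $i$ such that *every* vector in $P_i$ uses an edge between $S$ and its complement. Otherwise, we could choose a vector avoiding this cut from each piece, and their sum would be a vector of $B$ with disconnected support.

Fix such an index $o(S)$, the *owner* of $S$. Since $b^*_{o(S)}$ crosses the cut, we can also fix a *centre*
$$c(S)\in S\cap V_{o(S)}.$$
These choices depend on the set $S$ and the fixed data. They do not depend on the ordering $\pi$ considered next.

**Blocks and windows.** Put $g=\lfloor n/(2\Lambda)\rfloor\ge n/(4\Lambda)$. Divide the first $g\Lambda$ vertices of an ordering $\pi$ into $g$ consecutive *blocks* of length $\Lambda$.

- A block is *clean* if it contains at most one vertex from each $V_i$.
- A *window* is a set of $3^j$ consecutive vertices in a block, where $1\le j\le J$, containing neither the first nor the last vertex of the block.
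- A window $S$ is *centred* if $c(S)$ lies in its middle third.

Each block has between $J\Lambda/2$ and $J\Lambda$ windows. Let $Z(\pi)$ be the number of centred windows in clean blocks.

**Claim A.** If the tuple serves $\pi$, then $Z(\pi)\le rn$.

*Proof.* Take vectors $b_i$ as in (3) for $\pi$. Let $S$ be a centred window of length $3^j$ in a clean block, and let $i=o(S)$. The vector $b_i$ crosses the cut of $S$ and is supported on the path. It therefore uses one of the two path edges leaving $S$. Choose such an edge $e$ and assign the pair $(i,e)$ to $S$.

Given $\pi$, this pair determines $S$. First, both ends of $e$ lie in the block of $S$, so $e$ determines the block. Next, $c(S)$ is the unique vertex of $V_i$ in that block. Since $S$ is centred, the subpath starting at $c(S)$ and ending with the edge $e$ has length in $(3^{j-1},\,2\cdot3^{j-1}]$. These intervals are disjoint for different $j$, so $j$ is determined. Finally, $S$ consists of the $3^j$ vertices next to $e$ on the side containing $c(S)$.

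Hence $Z(\pi)\le\sum_i|\operatorname{supp}b_i|\le rn$. ∎

**Claim B.** For uniform random $\pi$, we have $\Pr[Z(\pi)\le rn]\le\mathrm e^{-g/288}$.

*Proof.* Reveal the blocks one at a time, and condition on all earlier blocks. At least $n/2$ vertices remain. Two specified positions of the next block both receive vertices of $V_i$ with probability at most $(4r/p)^2$. The block therefore fails to be clean with probability at most
$$4p\cdot\frac{\Lambda^2}2\cdot\frac{16r^2}{p^2}=\frac12.$$

Cleanliness depends only on the vertex set of the block. Fix a window position, and condition on the vertex sets of both the block and the window. The centre of the window is then determined, while the order inside the window is uniform. So the window is centred with probability $1/3$.

Consequently, each block contributes to $Z$ an amount in $[0,J\Lambda]$ whose mean, conditioned on the earlier blocks, is at least $J\Lambda/12$. The Azuma–Hoeffding inequality gives
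$$\Pr[Z\le gJ\Lambda/24]\le\exp(-2g/24^2)=\mathrm e^{-g/288}.$$
Finally, $gJ\Lambda/24\ge Jn/96=rn$. ∎

By the two claims, each tuple serves at most a fraction $\mathrm e^{-g/288}$ of the orderings. There are at most $(16t^2)^{4p+1}\le(4t)^{10p}$ tuples. Since $t\ge2$,
$$3\ln t\ge\ln(4t)\ge\frac g{2880p}\ge\frac n{11520\,p\Lambda}=\frac n{2^{O(r)}}.$$

### Upper bound

We use a batched, random-order version of the greedy online Steiner tree algorithm [IW91].

For edge costs $d$ on $a$ vertices, the minimum spanning tree weight has a circuit of size $3^aa^{O(1)}$. Use $T(\{v\})=0$ and
$$T(S)=\min_{\emptyset\ne A\subsetneq S}\Big(T(A)+T(S\setminus A)+\min_{u\in A,\ v\in S\setminus A}d(u,v)\Big).$$
This handles $r<4$.

For $r\ge4$, put $g=\min\{n,\lfloor\mathrm e^{r/2-2}\rfloor\}$. Fix a partition of the vertices into $g$ nonempty batches of size at most $\lceil n/g\rceil$. Compute the shortest-path distances $d$ of the input $x$ by the Floyd–Warshall circuit.

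For an order $\sigma$ of the batches, let $A_i$ be the union of the first $i$ batches. Let $c_1$ be the minimum spanning tree weight of the first batch under $d$. For $i\ge2$, let $c_i$ be the minimum spanning tree weight of the $i$th batch together with an extra vertex $*$, where $d(v,*)=\min_{u\in A_{i-1}}d(v,u)$.

The function $\Phi_\sigma=\sum_ic_i$ has a circuit of size $3^{n/g}n^{O(1)}$. Expanding the chosen edges into shortest paths gives a connected spanning graph, so $\Phi_\sigma\ge f$.

Doubling an optimal tree and shortcutting gives a directed Hamiltonian cycle $\Gamma$ with $d(\Gamma)\le2f(x)$. Join each vertex of the $i$th batch to its predecessor along $\Gamma$ among the vertices of $A_i$. This connects the first batch, and for $i\ge2$ it connects every vertex of the batch to $A_{i-1}$. By the triangle inequality,
$$\Phi_\sigma(x)\le\sum_{e\in\Gamma}\lambda_\sigma(\Gamma,e)\,d(e).$$
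Here $\lambda_\sigma(\Gamma,e)\in[0,g]$ counts the indices $i$ for which the first vertex of $A_i$ at or after the head of $e$ belongs to the $i$th batch.

For uniform $\sigma$, conditioned on $A_i$, this event has probability $1/i$. Hence $\mathbb E\lambda_\sigma(\Gamma,e)\le1+\ln g$.

Sample $n^4$ orders independently. By Hoeffding's inequality, the sample mean of $\lambda_\sigma(\Gamma,e)$ exceeds $2+\ln g$ with probability at most $\mathrm e^{-2n^2}$. There are only $n!$ pairs $(\Gamma,e)$, so one sample works for all of them. Taking the minimum over this sample gives, for every $x$,
$$f(x)\le\min_\sigma\Phi_\sigma(x)\le(4+2\ln g)f(x)\le rf(x).$$
The total size is $3^{n/g}n^{O(1)}$, as required. ∎

**Corollary 9.** For every constant $r$, a $(\min,+)$ circuit that $r$-approximates the optimal travelling salesman tour on all $n$-point metrics has size $2^{\Omega_r(n)}$.

*Proof.* By continuity, the guarantee also holds when distances may be zero. Feed the circuit the shortest-path distances of an arbitrary weighting, using $O(n^3)$ extra gates. The optimal tour length lies between the minimum spanning tree weight and twice that weight. The resulting circuit thus $2r$-approximates the minimum spanning tree, and Theorem 4 applies. ∎

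## 6. Two further questions of Jukna and Seiwert

**Maximum spanning trees.** Problem 3 of [JS20] asks whether $\mathrm{Max}_2(\mathcal T_n)$ is polynomial. It is $O(n^2)$, by the two-orientation argument used for the graphic matroid secretary problem [KP09]. Take
$$\Phi(x)=\max\Big\{\sum_{v=2}^n\max_{u<v}x_{uv},\ \sum_{v=1}^{n-1}\max_{u>v}x_{uv}\Big\}.$$
Each sum is the weight of a spanning tree, so $\Phi\le f$. Root an optimal tree. The weight of the edge from $v$ to its parent is at most the $v$th term of one of the sums. Hence $f\le2\Phi$.

**Easy minimization with hard maximization.** Problem 6 of [JS20] asks for uniform families with an exponential gap $\mathrm{Max}_r/\mathrm{Min}_s$, where $r\ge s>1$. The following gives a gap $2^{\Omega(n^{1/3})}$ on $n$ elements for every such pair of constants.

**Proposition 10.** For $m\ge2$ and $0<\varepsilon\le1$, there is an explicit uniform family $\mathcal G$ on $O(m^3/\varepsilon)$ elements with
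$$\mathrm{Min}_{1+\varepsilon}(\mathcal G)\le(m/\varepsilon)^{O(1)},\qquad\mathrm{Max}_r(\mathcal G)\ge2^{\Omega(m/r^2)}\quad\text{for all }r\ge1.$$

*Proof.* Put $g=\lceil m/\varepsilon\rceil$. For the edges $ij$ of $K_{m,m}$, take pairwise disjoint sets $Q_{ij}$, each consisting of one main element and $g$ *fillers*. Let $\mathcal G$ consist of the unions $\bigcup_{ij\in F}Q_{ij}$ over perfect matchings $F$, together with all sets of exactly $m(g+1)$ fillers. This family is uniform.

Setting all filler weights to zero gives $\mathrm{Max}_r(\mathcal G)\ge\mathrm{Max}_r(\mathcal F_{m,2})$. The lower bound follows from Theorem 3.

Let $\phi_{ij}$ be the total weight of the $m$ lightest fillers in $Q_{ij}$. Let $\psi$ be the total weight of the $m(g+1)$ lightest fillers overall. Both have polynomial-size circuits, by the recurrence $S_{a,b}=\min\{S_{a-1,b},\,S_{a-1,b-1}+x_a\}$ for the sum of the $b$ smallest of $a$ numbers. Define
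$$\Phi=\min\Big\{\psi,\ \sum_i\min_jx(Q_{ij})+\sum_j\min_i\phi_{ij}\Big\}.$$

Since $\phi_{ij}\le\varepsilon\,x(Q_{ij})$, comparison with either type of feasible set gives $\Phi\le(1+\varepsilon)f$.

It remains to show $\Phi\ge f$. Clearly $\psi\ge f$. If the edges attaining the minima in the first sum form a perfect matching, that sum is already at least $f$. Otherwise they miss some column $j$. The first sum then pays for $mg$ distinct fillers, and the $j$th term of the second sum pays for $m$ further fillers. Together these form a feasible set. ∎
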